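\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{baseline}{Baseline}
\newcommand{\ti}{\tilde}
\newcommand{\tj}{{\tilde\jmath}}
\newcommand{\tk}{{\tilde k}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\outd}{\mathrm{out}}
\newcommand{\ind}{\mathrm{in}}

\begin{document}
\title{Two-way Function Computation over Asymmetric Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a four-node network in which each of two pairs of nodes wants the modulo-$2$ sum of the sources held by the other pair. We characterize the computation capacity region of the Avestimehr--Diggavi--Tse deterministic model for all values of its eight link strengths. The region was known for symmetric networks, where the perfect-feedback and cut-set bounds are tight. We show that these bounds do not suffice in general, and we find the missing ones. Our scheme rests on a splicing lemma, which lets us add certain links to the network without changing the achievable rates, provided that a cut-set bound is not exhausted. We also obtain the one-way capacity of asymmetric networks, and the two-way capacity region for arbitrary nonsingular binary channel matrices.
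\end{abstract}

\section{Introduction}
In a two-way network, a node can adapt what it sends to what it has heard~\cite{Shannon}. Each direction can thus carry feedback for the other, but this feedback competes with the direction's own traffic. Feedback that comes for free can give large gains~\cite{SuhTse}. Suh, Cho and Tse~\cite{SCT} showed that in two-way interference channels the full gain can survive this competition.

The same question arises when the nodes want a function of the sources. Suh, Goela and Gastpar~\cite{SGG} studied two receivers that compute a modulo-$2$ sum over the Avestimehr--Diggavi--Tse (ADT) model~\cite{ADT}. They found the capacity of symmetric and of degenerate networks, and gave upper bounds for the others. Suh and Gastpar~\cite{SG} added perfect feedback. Shin and Suh~\cite{SS} then determined the two-way capacity region when both directions are symmetric. More recently, Dong, Sun and Jafar~\cite{DSJ} found the degrees of freedom of the one-way problem for generic Gaussian MIMO channels. To our knowledge, the two-way region was not known beyond symmetric networks.

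In this work we remove the symmetry assumption entirely. The result of~\cite{SS} suggests that the region should always be given by the perfect-feedback and cut-set bounds. We prove this when the two strongest links of each direction share no node, and we disprove it in general. The general region involves new bounds that couple the two directions, including bounds on $2R+\ti R$ and $R+2\ti R$.

Our achievability starts from the network decomposition of~\cite{SGG}. Its main new ingredient is a splicing lemma, in which one copy of a scheme acts as a catalyst for another. Unrolled, the resulting recursion is a form of the retrospective decoding of~\cite{SCT,SS}. We organize it with resource inequalities and a cancellation rule, which we borrow from quantum Shannon theory~\cite{DHW}. We also use interference neutralization~\cite{Mohajer} and the reciprocity of linear schemes~\cite{RPV}. Our converse extends the three-fold use of Fano's inequality in~\cite{SGG,SG,SS}.

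\section{Model}
Nodes $1,2$ form one side of the network and nodes $3,4$ the other. For a node $u$, let $u'$ be the other node on its side. For $u,v$ on opposite sides, the link from $u$ to $v$ has $n_{uv}\ge0$ levels. Node $v$ receives
\[
Y_v=\mathbf G^{q-n_{uv}}X_u+\mathbf G^{q-n_{u'v}}X_{u'},
\]
where $q$ is the largest link strength, $\mathbf G$ is the $q\times q$ down-shift matrix, and signals are added over $\mathbb F_2$. Let $\outd(u)$ and $\ind(u)$ be the strengths of the strongest links leaving and entering $u$.

The sources $S_1,S_2$ have $K$ bits and $S_3,S_4$ have $\ti K$ bits. All bits are independent and uniform. A transmitted signal may depend on the node's source and on its past received signals. After $N$ channel uses, nodes $3,4$ decode $F=S_1+S_2$ and nodes $1,2$ decode $\ti F=S_3+S_4$. The capacity region $\mathcal C$ is the closure of the set of pairs $(R,\ti R)=(K/N,\ti K/N)$ attainable with vanishing error probability.

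Fix a strongest forward link, say from $k\in\{1,2\}$ to $j\in\{3,4\}$. Put $n=n_{kj}$ and
\begin{gather*}
\Delta=n+n_{k'j'}-n_{k'j}-n_{kj'},\qquad p=\max\{n_{k'j'},\ n_{k'j}+n_{kj'}-n\},\\
\alpha=(n_{k'j}-p)^+,\qquad \beta=(n_{kj'}-p)^+,\qquad \iota=p\cdot\mathbf 1\{\Delta=0\},\qquad r=n+p+\iota .
\end{gather*}
Then $\outd(k')=p+\alpha$ and $\ind(j')=p+\beta$. If $\Delta\neq0$, then $r=\max\{n_{13}+n_{24},\,n_{14}+n_{23}\}$.

Likewise fix a strongest backward link, from $\tj\in\{3,4\}$ to $\tk\in\{1,2\}$, and mark the backward parameters with a tilde. The \emph{mirror} of a statement exchanges the two directions. It swaps $(k,j)$ with $(\tj,\tk)$, and each quantity with its tilde version.

\section{Main Results}
For a rate pair $(R,\ti R)$, define
\begin{align*}
\mu&=\min\{\alpha,\ \outd(j)-\ti R,\ R-\iota\},&\nu&=\min\{\beta,\ \ind(k)-\ti R,\ R-\iota\},\\
\ti\mu&=\min\{\ti\alpha,\ \outd(\tk)-R,\ \ti R-\ti\iota\},&\ti\nu&=\min\{\ti\beta,\ \ind(\tj)-R,\ \ti R-\ti\iota\}.
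\end{align*}

\begin{thm}[Two-way Computation Capacity]\label{thm:main}
For arbitrary link strengths, $\mathcal C$ is the set of nonnegative $(R,\ti R)$ that satisfy the following inequalities and their mirrors:
\begin{align}
R&\le p+\min\{\alpha,\beta\},\label{eq:node}\\
R+\ti R&\le n_{uv}+n_{v'u'}\qquad (u\in\{1,2\},\ v\in\{3,4\}),\label{eq:cut}\\
3R&\le r+\mu+\nu,\label{eq:one}\\
3R+3\ti R&\le r+\ti r+\mu+\ti\nu,\label{eq:two}\\
6R+3\ti R&\le 2r+\ti r+\mu+\nu+\min\{\mu+\nu,\ \ti n-\ti R\}.\label{eq:three}
\end{align}
The region is achieved by linear schemes with zero error.
\end{thm}
\begin{IEEEproof}
Section~\ref{sec:ach} gives the achievability and Section~\ref{sec:conv} the converse.
\end{IEEEproof}

We compare this with two earlier results.

\begin{baseline}[One-way Networks~\cite{SGG}]
Without backward links, the capacity is $\min_{u,v}n_{uv}$ if $\Delta=0$, where the minimum is over the forward links. If $\Delta\ne0$, it is at most $\min\{\min_{u,v}n_{uv},\,(\ind(3)+\ind(4))/3\}$, with equality for symmetric networks.
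\end{baseline}

\begin{baseline}[Symmetric Two-way Networks~\cite{SS}]
Suppose that $n_{uv}=n_{u'v'}$ for all links. Then $\mathcal C$ is given by \eqref{eq:cut}, $R\le C_{\sf pf}$ and $\ti R\le\ti C_{\sf pf}$, where $C_{\sf pf}$ and $\ti C_{\sf pf}$ are the perfect-feedback capacities.
\end{baseline}

\begin{cor}\label{cor:one}
Let $\Delta\neq0$. The forward capacities with no backward links and with arbitrarily strong backward links are, respectively,
\[
C_{\sf no}=\min\Big\{n_{13},n_{14},n_{23},n_{24},\frac r3\Big\},\qquad
C_{\sf pf}=\min\Big\{p+\alpha,\ p+\beta,\ \frac{r+\alpha+\beta}3\Big\}.
\]
\end{cor}

\begin{cor}\label{cor:two}
The description of $\mathcal C$ in Baseline~2 holds whenever $\alpha=\beta=\ti\alpha=\ti\beta=0$. This is the case if the two strongest links of each direction share no node. The description fails in general. For $(n_{13},n_{14},n_{23},n_{24})=(4,6,3,4)$ and $(n_{31},n_{41},n_{32},n_{42})=(2,3,3,2)$,
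\[
\mathcal C=\{(R,\ti R)\ge0:\ R\le 11/3,\ \ti R\le2,\ R+2\ti R\le7\},
\]
although $(C_{\sf pf},\ti C_{\sf pf})=(11/3,2)$ satisfies \eqref{eq:cut}.
\end{cor}
\begin{IEEEproof}
Both corollaries are proved in Appendix~\ref{app:cor}.
\end{IEEEproof}

The upper bound of Baseline~1 is therefore not always tight. For $(n_{13},n_{14},n_{23},n_{24})=(5,7,4,5)$ it equals $4$, while $C_{\sf no}=11/3$.

\begin{remark}[Why are there new bounds?]
An asymmetric channel has $\alpha$ levels at which node $j$ alone receives a sum. Such a sum can reach node $j'$ by travelling back and then forward again. The return trip uses part of $\ti r$, even when every cut has room to spare. The same holds for the $\beta$ levels that node $k$ broadcasts without interference. The numbers $\mu$ and $\nu$ count the levels that can be used in this way. One return trip can serve one level of each kind, which explains the slope in \eqref{eq:three}.
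\end{remark}

The method also applies to channels that are not built from shift matrices.

\begin{thm}[Nonsingular Channels]\label{thm:matrix}
Let the forward and backward channels be arbitrary nonsingular binary matrices of sizes $r$ and $\ti r$, with their columns and rows divided arbitrarily among the nodes. Let $n_{uv}$ be the rank of the block from $u$ to $v$. Let $\outd(u)$ and $\ind(u)$ count the inputs and outputs of node $u$. Then $\mathcal C$ is given by \eqref{eq:cut}, by
\[
R\le\min\{\outd(1),\ \outd(2),\ \ind(3),\ \ind(4),\ r/3\},
\]
and by the mirror of this inequality.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:matrix}.
\end{IEEEproof}

In the proofs we write $G=3R-r$ and $s=n-R$, and similarly $\ti G$ and $\ti s$.

\section{Proof of Achievability}\label{sec:ach}
We first split the network into components. We then present the two ingredients of the scheme, each through an example, and outline the general proof. The details are in Appendices~\ref{app:dec}--\ref{app:gen}.

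\subsection{Components and simulation}
We use five kinds of components.
\begin{itemize}
\item A \emph{sum} $\sI$ takes one bit from each of nodes $1,2$ and gives their sum to both nodes $3,4$. Its mirror is $\ti\sI$.
\item An \emph{adder} $\sA_v$ gives node $v$ alone the sum of one bit from each node of the other side.
\item A \emph{broadcast} $\sB_u$ gives one bit of node $u$ to both nodes of the other side.
\item An \emph{edge} $\sE_{uv}$ carries one bit from $u$ to $v$.
\item A \emph{string} of length $\ell$ has outputs $Y_i=X_i+X_{i-1}$ for $1\le i\le\ell$, with $X_0=0$. Its inputs alternate between the two transmitters and its outputs between the two receivers. Its \emph{pairing} matches the owner of $X_i$ with the owner of $Y_i$.
\end{itemize}

\begin{lemma}[Network Decomposition]\label{lem:dec}
Let $\eta=n-p-\alpha-\beta$. The forward channel is the direct sum of $\alpha$ adders $\sA_j$, $\beta$ broadcasts $\sB_k$ and a remainder. If $\Delta=0$, then $\eta=0$ and the remainder consists of $p$ sums. Otherwise it consists of strings with a common pairing, which have $p+\eta$ inputs at $k$ and $p$ inputs at $k'$. Here $\eta\ge0$, and $k$ is paired with $j$ if $\eta>0$.
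\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:dec}.
\end{IEEEproof}

Let $\mathcal A$ and $\mathcal B$ be nonnegative combinations of linear channels. We write $\mathcal A\vdash\mathcal B$ if the following holds for every $\epsilon>0$ and some $m$. A causal linear protocol that uses the components of $m\mathcal A$, in any order, exactly simulates one simultaneous use of at least $(1-\epsilon)m\mathcal B$. Such relations can be added. They also obey three rules.

\emph{Pipelining.} If a protocol has $\tau$ rounds, then $M$ staggered batches of it need only $M+\tau-1$ simultaneous uses of its components. Hence $\vdash$ is transitive. Hence also $(R,\ti R)\in\mathcal C$ whenever the network $\cN$ satisfies $\cN\vdash R\,\sI+\ti R\,\ti\sI$.

\emph{Cancellation.} Suppose that $\mathcal A+\mathcal D\vdash\mathcal B+\mathcal D$ and that $M\mathcal A\vdash\mathcal D$ for some $M$. Then $(m+M)\mathcal A\vdash m\mathcal B$ for all $m$, so $\mathcal A\vdash\mathcal B$.

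\emph{Reciprocity.} Transposing all maps of a linear protocol and reversing time gives a protocol for the network with all links reversed. A transposed sum is again a sum. After renaming the two sides, reciprocity swaps $k$ with $j$, $\alpha$ with $\beta$ and $\mu$ with $\nu$, and does the same in the backward direction. It preserves the rates and the system \eqref{eq:node}--\eqref{eq:three}.

\subsection{Example 1: Splicing}
Consider the directed cycle $n_{13}=n_{32}=n_{24}=n_{41}=1$, with all other links zero. Its strings have length one, and no sum can be computed without interaction. Long strings would be much more useful, as we now explain.

Fix any transmitter $u$ and receiver $v$. Drop $O(1)$ levels at the ends of a long string and, if necessary, reverse its order. This gives the block channel
\[
Y_{v'}=X_{u'}+X_u,\qquad Y_v=X_{u'}+DX_u,
\]
where $D$ delays a block by one position. We call it a \emph{ladder oriented at $(u,v)$}, and we write $\sL$ for one pair of its inputs. By silencing $O(1)$ inputs, a long string can be cut into any fixed number of ladders. Up to these $O(1)$ losses,
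\begin{equation}\label{eq:ladder}
\sL+\sE_{uv}\vdash\sI,\qquad 2\sL\vdash\sI+\sE_{uv},\qquad \sL\vdash\sE_{uv}.
\end{equation}

For the first relation, send the sources uncoded. Node $v'$ gets $F$, node $v$ gets $F+(1+D)S_u$, and the edge carries $(1+D)S_u$. For the second, take four consecutive inputs, owned by $u,u',u,u'$, whose outputs are owned by $v,v',v,v'$. The inputs $(z,S_{u'},S_u+z,0)$ produce the outputs $(z,\,z+S_{u'},\,F+z,\,S_u+z)$. Both receivers get $F$, node $v$ gets $z$, and the final zero isolates the next four inputs. For the third, silence $u'$.

We call an edge $\sE_{uv}$ \emph{overheard} if $v'$ receives the transmitted bit plus a bit known to $u'$. The edges produced in \eqref{eq:ladder} are overheard, and so are those obtained from $\sB_u$.

The next lemma lets us treat short strings as if they were long. The capacity of a cut is the rank of the map from the inputs on one side of it to the outputs on the other.

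\begin{lemma}[Splicing]\label{lem:splice}
Let $P$ and $P^\circ$ be two strings of a linear network $\cN$, both of which pair $u$ with $v$. Let $\xi$ be an input of $P$ at $u$, and let the first output of $P^\circ$ be at $v'$. Form $\cN^+$ by adding $\xi$ to that output. Suppose that the cut from $\{u,v\}$ to $\{u',v'\}$ has capacity at least $R+\ti R+1$ in $\cN$. Then $\cN^+\vdash R\,\sI+\ti R\,\ti\sI$ implies $\cN\vdash R\,\sI+\ti R\,\ti\sI$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:splice}.
\end{IEEEproof}

A splice lowers the capacity of no cut, so the lemma can be applied repeatedly. The extra bit that it requires is available in many copies of the network whenever \eqref{eq:cut} is strict. In our example we may thus replace the network by $\sL+\ti\sL$. By \eqref{eq:ladder}, $3\sL\vdash2\sI$. Every pair with $R,\ti R\le2/3$ and $R+\ti R\le1$ is therefore achievable, which recovers~\cite[Lemma 4(i)]{SS}.

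\subsection{Example 2: Adders and broadcasts}\label{sec:schemes}
Consider the network $\sA_j+\sB_k+\sE_{jk}$. Node $k$ sends $S_k+z$ and node $k'$ sends $S_{k'}$ into the adder. Node $j$ returns $F+z$ to node $k$, which broadcasts $F$. Both receivers get $F$, and node $j$ also gets $z$. This is scheme (c) in the list below. A star marks an overheard edge.
\begin{align*}
\text{(a)}\quad&\sA_j+\sE_{j\tk}+\sE_{\tk j'}\vdash\sI,\\
\text{(c)}\quad&\sA_j+\sB_k+\sE_{jk}\vdash\sI+\sE_{kj},\\
\text{(d)}\quad&\sA_j+\sA_\tk+\sE_{\tk j'}+\ti\sL\vdash\sI+\ti\sI,\\
\text{(e)}\quad&\sB_k+\sB_\tj+\sE_{k'\tj}+\ti\sL\vdash\sI+\ti\sI,\\
\text{(g)}\quad&\sA_j+\sA_\tk+\sB_j+\sE^*_{\tk j'}+\sE_{j\tk}\vdash\sI+\ti\sI&&(\tj=j),\\
\text{(w)}\quad&\sA_j+\sB_k+\sA_\tk+2\sB_j+\sE^*_{\tk j'}+\sE_{\tk j}\vdash2\sI+\ti\sI&&(\tj=j,\ \tk=k'),\\
\text{(h)}\quad&\sA_j+\sB_k+\sL+\sA_k+\sB_j+\sE_{jk}\vdash2\sI+\ti\sI&&(\tj=j,\ \tk=k).
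\end{align*}
In (a), (d), (g), (w) and (h), node $j$ first gets $F$ from $\sA_j$. A second forward sum is denoted by $\hat F=\hat S_1+\hat S_2$.

\emph{Scheme (a):} Node $\tk$ relays $F$ from $j$ to $j'$.

\emph{Scheme (d):} The backward adder gives $U=F+(1+D)S_{j'}$ to node $\tk$. It forwards $U$ to $j'$, which recovers $F$. Nodes $j$ and $j'$ both add $(1+D)^{-1}F$ to their sources and use a ladder oriented at $(j',\tk)$. Node $\tk'$ receives $\ti F$, and node $\tk$ receives $\ti F+U$.

\emph{Scheme (e):} A ladder oriented at $(\tj,k')$ gives $\ti F$ to node $k$ and $\ti F+(1+D)S_\tj$ to node $k'$. The latter adds $S_{k'}$ and sends the result to $\tj$, which broadcasts $\ti F+S_{k'}$. Node $k'$ recovers $\ti F$. Node $k$ recovers $S_{k'}$ and broadcasts $F$.

\emph{Scheme (g):} The backward adder gives $U=F+S_{j'}$ to node $\tk$, which forwards it to $j'$. Node $j$ overhears $U+z$, where $\tk'$ knows $z$. It adds $F+S_j$ and broadcasts $\ti F+z$, so node $\tk'$ gets $\ti F$. Finally it sends $F+S_j=\ti F+U$ to $\tk$.

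\emph{Scheme (w):} Follow (g) until node $\tk'=k$ has $\ti F$. Node $k'$ then sends $U+\hat S_{k'}$ to $j$, which broadcasts $\ti F+\hat S_{k'}$. Node $k'$ recovers $\ti F$. Node $k$ recovers $\hat S_{k'}$ and broadcasts $\hat F$.

\emph{Scheme (h):} Node $k$ gets $U=F+S_{j'}$ from the backward adder and $F+S_j$ from the edge, and so learns $\ti F$. Nodes $k$ and $k'$ send $U+D\hat S_k$ and $\hat S_{k'}$ over a ladder oriented at $(k',j')$. Then
\[
Y_{j'}=U+D\hat F,\qquad Y_j+F+S_j+D\hat F=\ti F+(1+D)\hat S_{k'}.
\]
For $i=1,2,\dots$ in turn, node $j$ broadcasts bit $i$ of the second expression. For this it needs only bit $i-1$ of $\hat F$. Node $k'$ recovers bit $i$ of $\ti F$. Node $k$ recovers bit $i$ of $\hat S_{k'}$ and broadcasts bit $i$ of $\hat F$. At the end, node $j'$ obtains $F$ from $Y_{j'}$.

\subsection{Proof outline}
Sums that are present in the network are used directly. The cut-set bounds \eqref{eq:cut} allow us to splice the strings into $p$ ladders and $\eta$ edges $\sE_{kj}$.

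Give a sum weight $3$, a ladder weight $2$, and an adder, a broadcast or an edge weight $1$. The forward channel has weight $r$, so it needs an additional weight $G=3R-r$. The schemes of Section~\ref{sec:schemes} create weight or move it between the directions. We show that \eqref{eq:one}--\eqref{eq:three} guarantee amounts of these schemes that provide $G$ and $\ti G$. We then show that the remaining components can supply the edges and ladders that the schemes consume. Appendix~\ref{app:gen} carries this out.

\section{Proof of Converse}\label{sec:conv}
The bounds \eqref{eq:node} and \eqref{eq:cut} are cut-set bounds. For \eqref{eq:cut}, note that nodes $u'$ and $v$ together recover $S_u$ and $S_{v'}$.

For the other bounds, we divide all information quantities by $N$. The symbols $\lesssim$ and $\approx$ hide terms that vanish by Fano's inequality. A signal without a time index denotes the whole sequence. Let $S=(S_1,S_2)$, and define the following.
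\begin{itemize}
\item $Q_v$ consists of $S_v$, $Y_v$ and the sum that node $v$ wants.
\item $Z_v$ consists of the inputs of node $v$ to all components other than adders.
\item $W$ consists of the outputs of the forward broadcasts and sums, and $W^\circ$ of the outputs of the forward broadcasts alone.
\end{itemize}
By Lemma~\ref{lem:dec}, $(Z_1,Z_2)$ determines $Y_{j'}$, and $H(Z_1,Z_2|Y_3,Y_4)\le\iota$. Also, $W$ is known to nodes $3$ and $4$, and $W^\circ$ is known to node $k$. Put
\[
x=H(S_1|Q_3,Q_4)-\iota,\qquad y=I(F;W)-\iota,\qquad \Lambda=I(Q_3;Q_4|F,W)+I(W;S_3)+I(W;S_4),
\]
and let $\ti x,\ti y,\ti\Lambda$ be the mirrors. Lemma~\ref{lem:five} below shows that $x\lesssim\mu$, $y\lesssim\nu$, and
\begin{align}
G+\Lambda&\lesssim x+y,\label{eq:c1}\\
\Lambda&\gtrsim x+\ti x-\mu,\label{eq:c2}\\
\Lambda&\gtrsim y+\ti y-\nu,\label{eq:c3}\\
\Lambda&\gtrsim\ti x+\ti y-s\qquad\text{if }(\tk,\tj)=(k,j).\label{eq:c4}
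\end{align}
The mirrors of these inequalities hold as well.

\emph{Proof of \eqref{eq:one}:} This follows from \eqref{eq:c1} and $\Lambda\ge0$.

\emph{Proof of \eqref{eq:two}:} From \eqref{eq:c1}--\eqref{eq:c3} we get
\begin{equation}\label{eq:c5}
G\lesssim y-\ti x+\mu,\qquad G\lesssim x-\ti y+\nu .
\end{equation}
Add the first inequality to the mirror of the second.

\emph{Proof of \eqref{eq:three}:} Adding both parts of \eqref{eq:c5} to the mirror of \eqref{eq:c1} gives
\[
2G+\ti G\lesssim\mu+\nu+(x+y-\ti\Lambda).
\]
The last term is $\lesssim\mu+\nu$. If $(\tk,\tj)=(k,j)$, it is also $\lesssim\ti s$, by the mirror of \eqref{eq:c4}. If $\tj\ne j$, then $\mu+\ti\nu\le\ti p+\ti\alpha-\ti R+\ti\beta\le\ti s$. Adding \eqref{eq:one} and \eqref{eq:two} then gives $2G+\ti G\le\mu+\nu+\ti s$. If $\tk\neq k$, we have $\nu+\ti\mu\le\ti s$, and we use the mirror of \eqref{eq:two} instead.

\begin{lemma}\label{lem:node}
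For $u\in\{1,2\}$ and $v\in\{3,4\}$,
\[
H(S_u|Z_u,Y_u)\lesssim\min\{\alpha,\ \outd(j)-\ti R\},\qquad I(F;W|S_v)\lesssim\iota+\nu .
\]
\end{lemma}
\begin{IEEEproof}
Let $J=\sum_tH(Z_{ut}|Z_u^{t-1},Y_u^{t-1})$. Since $Z_{ut}$ is a function of $(S_u,Y_u^{t-1})$, we have
\[
J\le I(S_u;Z_u,Y_u)=R-H(S_u|Z_u,Y_u).
\]
Given the other three sources, $X_u$ causally determines all other signals, and hence allows $S_u$ to be decoded. The chain rule gives $R\lesssim J+\alpha$. Given $(S_{u'},S_{j'})$, the pair $(Z_u,X_j)$ causally determines $Y_{j'}$, $Y_{u'}$ and $Y_u$. It therefore allows $F$ and $\ti F$, and hence $S_u$ and $S_j$, to be decoded. The chain rule gives $R+\ti R\lesssim J+\outd(j)$. This proves the first claim.

For the second, $I(F;W|S_v)$ is at most $R$ and at most $\iota+I(F;W^\circ|S_v)$. The last term is at most $\beta$. Since $F$ is independent of $(S_k,S_3,S_4)$, that term also satisfies
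\[
I(F;W^\circ|S_v)\le H(Y_k|S_k,S_3,S_4)=H(Y_k|S_k,S_v)-I(\ti F;Y_k|S_k,S_v)\lesssim\ind(k)-\ti R .
\]
\end{IEEEproof}

\begin{lemma}\label{lem:five}
We have $x\lesssim\mu$ and $y\lesssim\nu$, and \eqref{eq:c1}--\eqref{eq:c4} hold.
\end{lemma}
\begin{IEEEproof}
Let $\Gamma=(Y_3,Y_4,Z_3,Z_4,F)$ and $u=\tk'$. Then $\Gamma$ determines $Y_u$, so Lemma~\ref{lem:node} and $H(S_u)=R$ give
\begin{equation}\label{eq:hat}
x+\iota\le H(S_u|\Gamma)\lesssim\iota+\mu .
\end{equation}
Also $y+\iota\le I(F;W|S_3)\lesssim\iota+\nu$.

\emph{Inequality \eqref{eq:c1}.} For $v=3,4$ we have $H(Q_v)\lesssim\ti R+H(W|S_v)+\ind(v)-\beta-\iota$. Use $\ind(3)+\ind(4)=n+p+\beta$ and $H(W)\le\beta+\iota$ to get
\[
H(Q_3)+H(Q_4)\lesssim2\ti R+H(W)-I(W;S_3)-I(W;S_4)+r-2\iota .
\]
The left side equals $H(Q_3,Q_4)+H(F,W)+I(Q_3;Q_4|F,W)$. Here $H(Q_3,Q_4)=2R+2\ti R-x-\iota$ and $H(F,W)=R+H(W)-y-\iota$. Rearranging gives \eqref{eq:c1}.

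\emph{Inequality \eqref{eq:c2}.} We use the fact that $I(A;B|C)$ does not increase when we also condition on a function of $(A,C)$. The variable $\Gamma$ consists of a function of $Q_3$ and a function of $Q_4$, and it determines $(F,W)$. Hence $\Lambda\ge I(S_3;S_4|\Gamma)$.

Let $\zeta=H(S_3|\Gamma,S)$. The pair $(Q_1,Q_2)$ determines $(\Gamma,S)$ up to entropy $\ti\iota$, so $\zeta\ge\ti x$. The pair $(\Gamma,S_u)$ determines $S$ and allows $\ti F$ to be decoded. Hence $H(S_v|\Gamma)\gtrsim\zeta$ for $v=3,4$, and
\[
H(S_3,S_4|\Gamma)=H(S_u|\Gamma)+H(S_3,S_4|\Gamma,S_u)-H(S_u|Q_3,Q_4)\lesssim\mu+\zeta-x
\]
by \eqref{eq:hat}. Thus $I(S_3;S_4|\Gamma)\gtrsim\zeta+x-\mu$, as required.

\emph{Inequality \eqref{eq:c3}.} Let $v=\tj'$. Node $\tj$ knows $\ti W^\circ$, so
\begin{equation}\label{eq:yt}
\ti y\le I(\ti F;\ti W^\circ|S_\tj)\le I(S_v;Q_\tj)\le I(S_v;W|F)+I(Q_3;Q_4|F,W).
\end{equation}
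Moreover, by Lemma~\ref{lem:node},
\[
I(S_v;W|F)=I(S_v;W)+I(F;W|S_v)-I(F;W)\lesssim I(S_v;W)+\nu-y .
\]

\emph{Inequality \eqref{eq:c4}.} Now $v=j'$. Node $j$ decodes $F$, so
\[
n\ge H(Y_j|S_{k'},S_j)\gtrsim R+I(S_{j'};Y_j|S,S_j)=R+I(S_{j'};Y_j|S)+I(S_{j'};S_j|Y_j,S).
\]
The middle term on the right is at least $I(S_{j'};W|F)$. To bound the last term, note that $Z_j$ is a function of $(S_j,Y_j)$. Next, $Z_{j'}$ is a function of $(S_{j'},Y_j,S,Z_j)$. Indeed, $(Z_3,Z_4)$ causally determines $Y_{k'}$ because $\tk=k$. It thus determines $X_{k'}$. Together with $Y_j$ this determines $X_k$, since the link from $k$ to $j$ is the strongest, and hence it determines $Y_{j'}$. Conditioning on $Z_j$ and then on $Z_{j'}$ therefore gives
\[
I(S_{j'};S_j|Y_j,S)\ge I(S_{j'};S_j|\Gamma,S)\approx\zeta\ge\ti x .
\]
So $I(S_{j'};W|F)\lesssim s-\ti x$, and \eqref{eq:yt} yields \eqref{eq:c4}.
\end{IEEEproof}

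\section{Conclusion}
We determined the two-way computation capacity region of every four-node ADT network, and of every network with nonsingular binary channel matrices. For nonsingular channels, the two directions constrain each other only through the cut-set bounds. Singular ADT channels can force a further tradeoff, which Theorem~\ref{thm:main} describes exactly. We have not determined the region for general singular matrices or for Gaussian channels.

\appendices
\section{Proof of Corollaries~\ref{cor:one} and~\ref{cor:two}}\label{app:cor}
Let $\Delta\ne0$. Without backward links, $\mu,\nu,\ti\mu,\ti\nu$ all vanish, and Theorem~\ref{thm:main} gives $C_{\sf no}$. With strong backward links and $\ti R=0$, only \eqref{eq:node} and $3R\le r+\min\{\alpha,R\}+\min\{\beta,R\}$ remain. Since \eqref{eq:node} implies $2R\le r$, the latter reduces to $3R\le r+\alpha+\beta$.

Now let $\alpha=\beta=0$. If $\Delta\ne0$, then $\mu=\nu=0$, and $R\le C_{\sf pf}$ means $G\le0$. If $\Delta=0$, then $C_{\sf pf}=p$, and $R\le p$ gives $G=3\mu=3\nu\le0$. In both cases $G\le\mu+\nu\le\mu=\nu\le0$. Together with its mirror, this implies \eqref{eq:one}--\eqref{eq:three}.

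In the example, $p=3$, $\alpha=\beta=1$, $r=9$, $\ti r=6$ and $\ti\mu=\ti\nu=0$. The three stated bounds follow from \eqref{eq:one}, its mirror, and the mirror of \eqref{eq:three}. The corners $(0,2)$, $(3,2)$, $(11/3,5/3)$ and $(11/3,0)$ satisfy all the inequalities. The smallest cut-set bound on $R+\ti R$ is $6$.

\section{Proof of Lemma~\ref{lem:dec}}\label{app:dec}
Number the input levels from the top and the output levels from the bottom. Input $i\le n_{uv}$ of $u$ is joined to output $n_{uv}+1-i$ of $v$. This graph has maximum degree two.

Input $i$ of $k'$ meets input $n-n_{k'j}+i$ of $k$ at node $j$. Both are unheard at $j'$ exactly when $i>p$. This gives $\alpha$ adders. In the same way, the outputs $i>p$ of $j'$ give $\beta$ broadcasts. There remain $p$ levels at each of $k'$ and $j'$, and $p+\eta$ levels at each of $k$ and $j$.

Following the links around $k',j,k,j',k'$ takes level $i$ to level $i+\Delta$. If $\Delta=0$, then $\eta=0$ and the remaining levels form $p$ four-cycles, which are sums. If $\Delta\ne0$, there are no cycles. For $\Delta>0$ we have $p=n_{k'j'}$ and $\eta\ge0$, and the links $k\to j$ and $k'\to j'$ perfectly match the remaining levels. For $\Delta<0$ we have $\alpha=n-n_{kj'}$, $\beta=n-n_{k'j}$ and $\eta=0$, and the links $k\to j'$ and $k'\to j$ do so. A path with such a perfect matching is a string.

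\section{Proof of Lemma~\ref{lem:splice}}\label{app:splice}
Take $u=2$ and $v=4$. Let $\Pi$ be a protocol that computes $K$ and $\ti K$ sums with $m$ copies of $\cN^+$. Choose it so that $(K,\ti K)/m$ is close to $(R,\ti R)$ and $K+\ti K\le m(R+\ti R)$.

We use $m$ copies of $P$, then run $\Pi$, and then use $m$ copies of $P^\circ$. We will show that this simulates $m$ copies of the spliced pair while $\Pi$ still computes its sums. Thus
\[
\cN+\cN^+\vdash\cN^++R\,\sI+\ti R\,\ti\sI .
\]
The same construction, with $\Pi$ the silent protocol on one copy of $\cN$, gives $2\cN\vdash\cN^+$. Cancellation then proves the lemma.

Let $X=(X_1,\dots,X_\ell)$ be the inputs of $P$ up to $\xi=X_\ell$, each now a vector of $m$ bits. The corresponding outputs $Y_1,\dots,Y_\ell$ determine $X$. So every linear function $f$ of $X$ can be written uniquely as
\[
f=[f]_1+[f]_2=[f]_3+[f]_4,
\]
where $[f]_i$ is a linear function of those among these inputs and outputs that belong to node $i$.

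\emph{1) A spare path through $\Pi$.} Set the sources to zero, and let nodes $2$ and $4$ add arbitrary offsets to their transmissions in $\Pi$. They can thereby transmit any signals. The signals $y_1,y_3$ received by nodes $1,3$ determine what has crossed the cut. Hence $(y_1,y_3)$ ranges over a space of dimension at least $K+\ti K+m$. The decoders of nodes $1$ and $3$ have $K+\ti K$ output bits. So there are linear maps $\omega_2,\omega_4,\psi_1,\psi_3$ with the following property. For $z\in\mathbb F_2^m$, the offsets $(\omega_2z,\omega_4z)$ leave these two decoders unchanged and add $z$ to $\psi_1y_1+\psi_3y_3$.

\emph{2) Protecting the sums.} Nodes $2$ and $4$ use the offsets $\omega_2X_\ell$ and $\omega_4Y_\ell$. This adds an error $e_i$, linear in $X$, to the decoder of node $i$. Let
\[
\gamma=[e_3]_4+[e_4]_3,\qquad\ti\gamma=[e_1]_2+[e_2]_1 .
\]
Before running $\Pi$, nodes $1,2,3,4$ add $[\gamma]_1,[\gamma]_2,[\ti\gamma]_3,[\ti\gamma]_4$ to their sources. The error at node $i$ becomes $[e_3+e_4]_i$ for $i=3,4$, and $[e_1+e_2]_i$ for $i=1,2$. Each node knows its error, so all four recover the true sums.

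Suppose that $X_1,\dots,X_{\ell-1}$ are zero. Then $Y_\ell=X_\ell$ and $e_1=e_3=0$, and every $[f]_1$ and $[f]_3$ vanishes. So the sources are not changed in this case. Hence the coefficient of $X_\ell$ in $\psi_1y_1+\psi_3y_3$ is the identity.

\emph{3) Injection.} Node $1$ adds $\psi_1y_1$ to the first input of $P^\circ$, and node $3$ adds $\psi_3y_3$ to its first output. The outputs of $P^\circ$ now contain extra terms that are linear in $X$ and in the true sources. We remove the source terms, using that $P^\circ=[P_1\ P_2]$ is invertible.

For a term $C_1S_1+C_2S_2$, choose $A_1,A_2$ with $P_1A_1+P_2A_2=C_1+C_2$. Nodes $1$ and $2$ add $A_1S_1$ and $A_2S_2$ to their inputs. The term becomes $(C_1+P_1A_1)F$, which the receivers remove. A term in $(S_3,S_4)$ is, at each receiver, a function of $\ti F$ plus a function of that receiver's own source. Nodes $1$ and $2$ both know $\ti F$, so they can jointly neutralize the first part. The receiver removes the second.

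\emph{4) Normalization.} Only terms in $X$ remain. Every linear function of $X$ is the sum of one known to node $2$ and one known to node $3$. The same holds for nodes $1$ and $4$. So we can clear output $i\ge2$ of $P^\circ$ by changing that output and input $i-1$. This affects only outputs $i$ and $i-1$. We do so from the last output down to the second. The change to the first input does not involve $X_\ell$.

Node $3$ then reduces the term in the first output to $\sum_{i\ge0}T_iX_{\ell-2i}$, where $T_0$ is the identity. The operator $T=\sum_iT_iD^{2i}$ on the string $P$ is invertible, acts separately at each node, and commutes with the channel $1+D$. Precode $P$ by $T^{-1}$ and apply $T$ to its outputs. Then $P$ is unchanged, and the first output of $P^\circ$ acquires exactly $\xi$.

\section{Proof of Generalization to Arbitrary Link Strengths}\label{app:gen}
Let $(R,\ti R)\ne(0,0)$ satisfy the inequalities of Theorem~\ref{thm:main}.

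\subsection{Removing sums}
If $R\ge\iota$, we use the $\iota$ forward sums directly. This lowers $R$ and every forward link by $\iota$. It changes none of $G,s,\mu,\nu,\ti\mu,\ti\nu$, and it preserves \eqref{eq:node} and \eqref{eq:cut}. We treat the backward direction in the same way. If $R<\iota$ and $\ti R<\ti\iota$, there is nothing to prove.

Suppose that only $R<\iota$. We use $R$ of the sums, which leaves forward rate zero. We count the unused sums as ladders, so that $\iota=0$ and $r=n+p$. Now $\mu=\nu=0$, $G\le-s$, $\ti G\le\ti\mu+\ti\nu$ and $\ti\mu,\ti\nu\le s$. These imply \eqref{eq:one}--\eqref{eq:three} and their mirrors. When $R=\mu=\nu=0$, the construction below asks this direction only for edges, and a sum can deliver any edge.

We may therefore assume $\iota=\ti\iota=0$. Put $\delta=R-p$. The following facts and their mirrors hold:
\begin{gather}
s=\alpha+\beta+\eta-\delta,\qquad G=R-s+\delta,\qquad \max\{0,\delta\}\le\mu,\nu\le\ti s,\label{eq:f1}\\
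\mu\le\ti\alpha-\ti\delta\ \text{ if }\tj\neq j,\qquad\nu\le\ti\beta-\ti\delta\ \text{ if }\tk\ne k.\label{eq:f2}
\end{gather}
The bound $\delta\le\mu,\nu$ follows from \eqref{eq:node} and from $\delta\le R-n_{k'j'}\le n_{jk}-\ti R$, which is a case of \eqref{eq:cut}.

\subsection{Choosing the amounts}
Let $a,c,d,e$ be amounts of schemes (a), (c), (d), (e), and let $b$ be an amount of the reciprocal of (a). Tildes denote the mirrored schemes.

\begin{lemma}\label{lem:budget}
There are nonnegative amounts that satisfy the following inequalities and their mirrors:
\begin{equation}\label{eq:budget}
\begin{gathered}
a+c+d+\ti d\le\mu,\qquad b+c+e+\ti e\le\nu,\qquad a+b+c+d+e\le\ti s,\\
a+b+2c+d+e-\ti a-\ti b-\ti c\ge G .
\end{gathered}
\end{equation}
Up to mirroring and reciprocity, they can be chosen in one of two forms.
\begin{itemize}
\item[(I)] $b=e=\ti a=\ti b=\ti e=0$. If $a>0$, then $\ti c=0$ and $c=\nu$.
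\item[(II)] $d,e>0$, and all amounts other than $c,\ti c,d,e$ vanish. The last inequality of \eqref{eq:budget} and its mirror are equalities, and $c+d=\mu$ or $c+e=\nu$. Either $\tk\neq k$, or $(\tk,\tj)=(k,j)$ and $d\ge e$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Let $\sigma=\mu+\nu-G$, and let $\ti\sigma$ be its mirror. The inequalities \eqref{eq:one}--\eqref{eq:three} and their mirrors give
\[
\sigma\ge0,\qquad\sigma+\ti\sigma\ge\max\{\mu+\ti\nu,\ \nu+\ti\mu\},\qquad\sigma+2\ti\sigma\ge\mu+\nu+(\ti\mu+\ti\nu-s)^+ .
\]
In this proof, set $x=\min\{\mu,\ti\sigma\}$, $y=\min\{\nu,\ti\sigma\}$ and $\Lambda=x+y-G$, and define the mirrors likewise. Then
\[
\Lambda=\min\{\sigma,\ \sigma+\ti\sigma-\mu,\ \sigma+\ti\sigma-\nu,\ \sigma+2\ti\sigma-\mu-\nu\}.
\]
Checking the four terms, with $\ti\mu,\ti\nu\le s$, gives $\Lambda\ge0$ and $\Lambda\ge\ti x+\ti y-s$. Also $\Lambda-x+\mu=\min\{\sigma,\sigma+\ti\sigma-\nu\}\ge\ti x$, and similarly $\Lambda-y+\nu\ge\ti y$.

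Put $t=\min\{\ti\Lambda,\max\{x,y\}\}$ and
\[
c=\min\{x,y,t\},\quad a=\min\{x,t\}-c,\quad b=\min\{y,t\}-c,\quad d=(x-t)^+,\quad e=(y-t)^+,
\]
and define the mirrored amounts likewise. Then $a+c+d=x$, $b+c+e=y$ and $a+b+c=t$. The left sides of \eqref{eq:budget} are
\[
x+(\ti x-\ti t)^+,\qquad y+(\ti y-\ti t)^+,\qquad\max\{x,y,x+y-t\},\qquad x+y-\ti t .
\]
The bounds on $\Lambda$ and $\ti\Lambda$ give \eqref{eq:budget}.

Among all solutions, take one that minimizes $2(a+b+\ti a+\ti b)+d+e+\ti d+\ti e$. Each of the following exchanges of equal amounts preserves the constraints and lowers this objective:
\[
a+b\to c,\quad a+e\to c,\quad a+\ti e\to e,\quad a+\ti a\to0,\quad a+\ti b\to0,\quad a+\ti c\to\ti d,\quad d+\ti e\to c+\ti c .
\]
So do their images under the two symmetries.

If one of $a,b,\ti a,\ti b$ is positive, we may assume that $a>0$. Then $b,e,\ti a,\ti b,\ti c,\ti e$ vanish. Also $c=\nu$, since otherwise $a\to c$ is possible. This is form (I).

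Otherwise $d\ti e=e\ti d=0$. Up to symmetry, we then have form (I), or else $d,e>0$ and $\ti d=\ti e=0$. In the latter case, slack in the last inequality would let us lower $d$. Slack in its mirror would allow $d+e\to c$. Slack in both of the first two inequalities would allow $d+e\to2c+\ti c$, because $\ti c<\ti c+d\le\ti\mu\le s$. The last condition of (II) is arranged by reciprocity.
\end{IEEEproof}

\subsection{Supplying edges and ladders}
We say that an adder $\sA_j$ and a broadcast $\sB_k$ are \emph{converted} when they are replaced by one ladder. This is justified in Appendix~\ref{sec:finish}.

\begin{lemma}\label{lem:supply}
Suppose that the forward direction has $p$ ladders, $\alpha^\circ$ adders $\sA_j$, $\beta^\circ$ broadcasts $\sB_k$ and $\eta^\circ$ edges $\sE_{kj}$. It must deliver given amounts of sums, ladders and edges, where all these edges leave the same node. Let $V$ be the total amount of these demands and $\Omega$ their total weight. Let $T$ count the sums, the ladders and the edges that leave $k'$. Let $T'$ count the sums, the ladders and the edges that enter $j'$. Assume that
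\begin{itemize}
\item[(S1)] $T\le p+\alpha^\circ$;
\item[(S2)] $T'\le p+\beta^\circ$;
\item[(S3)] $\Omega\le2p+\alpha^\circ+\beta^\circ+\eta^\circ$;
\item[(S4)] if the edges leave $k$, then $T\ge p$ or $V\le p+\alpha^\circ+\beta^\circ+\eta^\circ$.
\end{itemize}
Then the demands can be met after some conversions, and all edges into $j'$ are overheard.
\end{lemma}
\begin{IEEEproof}
Call a demand critical if it counts in both $T$ and $T'$. If the critical demands exceed $p$, convert just enough pairs to cover them. This is possible by (S1) and (S2), and it preserves (S1)--(S3). If the edges leave $k$ and $T\ge p$, we now have $T=p$, and (S3) implies the second alternative of (S4).

Assign a ladder to each critical demand. If the edges leave $k'$, assign the demands $\sE_{k'j}$ to adders and then to ladders, which suffice by (S1). If the edges leave $k$, assign the demands $\sE_{kj'}$ to broadcasts and then to ladders, using (S2). Then assign the demands $\sE_{kj}$ to the remaining components of weight one and then to ladders, using (S4).

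Let $R_0$ be the amount of sums demanded and $t_0$ the amount of edges assigned to ladders. Let $p_0$ and $q_0$ be the amounts of unassigned components of weight two and one. By \eqref{eq:ladder}, a sum and an edge can be served jointly by their two ladders. Each of the other $(R_0-t_0)^+$ sums needs one more edge. An unassigned component of weight one provides one such edge. An unassigned ladder completes two sums, since $3\sL\vdash2\sI$. Finally, (S3) states that $R_0-t_0\le2p_0+q_0$.
\end{IEEEproof}

\subsection{Matching supply and demand}
Take the amounts of Lemma~\ref{lem:budget}. In form (II) with $\tk=k$, put $h=e$ and replace $(d,e)$ by $(d-h,0)$. Otherwise put $h=0$. Now $e>0$ only if $\tk\neq k$, and $h>0$ only if $(\tk,\tj)=(k,j)$. The constraints \eqref{eq:budget} continue to hold with $d+h$ and $e+h$ in place of $d$ and $e$. Define
\[
g=(d+\ti\delta-\ti\alpha)^+,\qquad\ti g=(\ti d+\delta-\alpha)^+,\qquad w=\min\{g,e\}.
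\]
By \eqref{eq:node}, $g\le d$ and $\ti g\le\ti d$. By \eqref{eq:f2} and its mirror, $g>0$ only if $\tj=j$, and $\ti g>0$ only if $\tk=k$.

Use schemes (a), (c), (d), (e), (g), (w), (h) in the amounts
\[
a,\quad c,\quad d-g,\quad e-w,\quad g-w,\quad w,\quad h .
\]
Use the mirrors of (c), (d), (g) in the amounts $\ti c$, $\ti d-\ti g$, $\ti g$. The table lists what remains available and what must still be delivered. It counts the edges produced by (c) and its mirror as available.

\begin{center}
\begin{tabular}{l|l|l}
&Forward&Backward\\\hline
Adders left&$\alpha-(a+c+d+\ti d+h)$&$\ti\alpha-(\ti c+d+\ti d+h)$\\
Broadcasts left&$\beta-(c+e+h+\ti g)$&$\ti\beta-(\ti c+e+h+g)$\\
Edges available&$\eta+c$&$\ti\eta+\ti c$\\\hline
Sums demanded&$R^\circ=R-(a+c+d+\ti d+e+2h)$&$\ti R^\circ=\ti R-(\ti c+d+\ti d+e+h-w)$\\
Ladders demanded&$\ti d-\ti g+h$&$d-g+e-w$\\
Edges demanded&$(a+d)\sE_{\tk j'}+(\ti c+e)\sE_{\tk\tj}+\ti g\,\sE_{\tk j}$&$c\,\sE_{jk}+(a+g-w+h)\sE_{j\tk}+\ti d\,\sE_{j\tk'}$
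\end{tabular}
\end{center}

Substituting these entries gives the following slack in the conditions of Lemma~\ref{lem:supply} and of its mirror.

\begin{center}
\begin{tabular}{l|l|l}
&Forward&Backward\\\hline
(S1)&$\alpha-\delta-(a+\ti c+d+\ti d)$ if $\tk\ne k$&$\ti\alpha-\ti\delta-(a+c+d+\ti d)$ if $\tj\ne j$\\
&$\alpha-\delta-\ti d+\ti g$ if $\tk=k$&$\ti\alpha-\ti\delta-d+g$ if $\tj=j$\\
(S2)&$\beta-\delta-(\ti c+e)\mathbf 1\{\tj\ne j\}$&$\ti\beta-\ti\delta-(c+e)\mathbf 1\{\tk\ne k\}$\\
(S3)&$a+2c+d+e+2h-\ti c-G$&$2\ti c+\ti d-a-c-\ti G$\\
(S4)&$s-(a+\ti c+d+\ti d+h)$ if $\ti g=0$&$\ti s-(a+c+d+\ti d+e+2h)$ if $g=0$
\end{tabular}
\end{center}

If $\ti g>0$, then (S1) is an equality in the forward direction, so $T\ge p$ and (S4) holds. The same is true in the backward direction if $g>0$.

When $a=0$, all entries are nonnegative by \eqref{eq:f1}--\eqref{eq:budget}, their mirrors, and the definitions of $g$ and $\ti g$. When $a>0$, the forward entries (S1) and (S4) need one more observation. In that case $\ti c=h=0$ and $a+d+\ti d\le\mu-\nu\le\alpha-\delta\le s$.

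It remains to check that the entries of the first table are nonnegative.

\emph{Adders and broadcasts.} These follow from \eqref{eq:budget} when $g=\ti g=0$. If $\ti g>0$, we are in form (I), and $c+\ti g=\delta+(c+\ti d-\alpha)\le\delta\le\beta$. If $g>0$, then $\ti c+e+h+g\le e+\ti\delta\le\ti\beta$, by the backward entry (S2).

\emph{Forward sums.} In form (I), $R^\circ\ge R-\mu\ge0$. In form (II), let $d_0,e_0$ be the original values of $d,e$. The equality $G=2c+d_0+e_0-\ti c$ gives $R^\circ=s-\delta+c-\ti c$. If $c+d_0=\mu$, then
\[
R^\circ=(s-\ti c-d_0)+(\mu-\delta)\ge0 .
\]
The case $c+e_0=\nu$ is the same.

\emph{Backward sums.} If $w=e$, then $\ti R^\circ\ge\ti R-\ti\mu\ge0$. Otherwise $w=g<e$, so we are in form (II) with $\tk\ne k$. The equality $\ti G=2\ti c-c$ gives
\[
\ti R^\circ=\ti s-\ti\delta+\ti c-c-d-e+g\ge(\ti\beta-\ti\delta-c-e)+(\ti\alpha-\ti\delta-d+g)\ge0 .
\]

Lemma~\ref{lem:supply} therefore applies in both directions. The edges $c\,\sE_{kj}+\ti c\,\sE_{\tj\tk}$ are both consumed and produced. They can be simulated by adders, so they cancel. Thus the network with ladders in place of strings achieves $(R,\ti R)$, after some conversions.

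\subsection{Returning to the original network}\label{sec:finish}
Fix $\epsilon>0$. Take $\lceil(1+\epsilon)N\rceil$ copies of the network, and aim at $(NR,N\ti R)$. Every cut in \eqref{eq:cut} then has slack of order $N$, and the extra copies cover all $O(1)$ losses. We transform the network by finitely many simulations and splices. By Lemma~\ref{lem:splice}, it suffices to achieve the rates on the result.

\emph{Ladders.} Label each string by the owners of its first and last inputs. Splicing at the last input of $P$ concatenates $P$ and $P^\circ$. Join every string $k'\cdots k'$ to a string $k\cdots k$. This leaves $\eta$ strings $k\cdots k$ per copy.

Let $P$ and $P^\circ$ be two of these, where $P$ has length $\ell+1>1$, and splice at $X_\ell$. Send $X_{\ell+1}=z+X_1^\circ$. Then $Y_{\ell+1}+Y^\circ_1=z$. So we obtain an edge $\sE_{kj}$ and one longer string $k\cdots k$. Repeat this until at most one such string is not an edge. Finally, concatenate all strings $k\cdots k'$, and all strings $k'\cdots k$. Up to $O(1)$ losses, we now have $p$ ladders and $\eta$ edges per copy. Do the same in the backward direction.

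\emph{Conversions.} Let node $k$ send the same bit into $\sA_j$ and $\sB_k$. This gives a string of length two, and lowers only the link $k\to j$, by one. Concatenating such strings gives ladders. Each of these splices needs slack in the cut that contains the link $k'\to j'$, and it raises that cut by one.

A conversion in one direction lowers the cut needed by the other only if $(\tk,\tj)=(k,j)$. In that case we alternate forward and backward conversions, which keeps both cuts within $O(1)$ of their initial capacities. Once one direction is finished, the other does not lower the cut that it needs.

Letting $N\to\infty$ and then $\epsilon\to0$ completes the proof of achievability.

\section{Proof of Theorem~\ref{thm:matrix}}\label{app:matrix}
For the converse, only $3R\le r$ is not a cut-set bound. Use Section~\ref{sec:conv} with $\alpha=\beta=\iota=0$, with $W$ empty and with $\ind(3)+\ind(4)=r$. The outputs determine $Z_1=X_1$, so the first part of Lemma~\ref{lem:node} gives $x\approx0$. The proof of \eqref{eq:c1} then gives $3R\lesssim r$.

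For achievability, we use the classification of representations of a quiver of type $\ti A_3$ into string and band modules~\cite{BR}. It states that, after a change of basis at each node, a $2\times2$ block matrix is a direct sum of channels of two kinds. The graph of a channel of the first kind is a path. A channel of the second kind has four invertible blocks.

Our matrix is nonsingular, so each path is a string. For any $u$ and $v$, a summand of the second kind can be written as
\[
Y_{v'}=X_{u'}+X_u,\qquad Y_v=X_{u'}+CX_u,
\]
with $C$ and $1+C$ invertible. We claim that it satisfies the first two relations of \eqref{eq:ladder}. The first holds with $C$ in place of $D$.

For the second, take two copies of the summand. We first find a subspace $\mathcal V$ such that the input space of a node is $\mathcal V\oplus C\mathcal V$. Choose a $C$-invariant flag whose quotients have the form $\mathbb K^2$, where $\mathbb K$ is a field on which $C$ acts as some $\lambda\notin\mathbb F_2$. In each quotient, the subspace $\{(\theta,\theta^2):\theta\in\mathbb K\}$ meets its multiple by $\lambda$ only in zero. Lifting these subspaces gives $\mathcal V$.

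Now take $z,S_u,S_{u'}\in\mathcal V$, and send $X_u=S_u$ and $X_{u'}=z+C(S_{u'}+z)$. Then
\[
Y_v=z+C(F+z),\qquad Y_{v'}=(z+S_u)+C(S_{u'}+z).
\]
Both receivers get $F$, and node $v$ gets $z$. We may therefore count these summands as ladders.

Splice the strings of each of the two pairings as in Appendix~\ref{sec:finish}. We obtain in total $p$ ladders and $\eta$ edges, with $r=2p+\eta$. Each pairing contributes edges of only one type, and any two types from different pairings share a node. So some node is touched by no edge, and it has exactly $p$ inputs or $p$ outputs. Hence $R\le p$ and $3R\le2p+\eta$. Assign one ladder to each sum. Each edge completes one sum and each unassigned ladder completes two, and $R\le\eta+2(p-R)$. The backward direction is treated in the same way.

\end{document}
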